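\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Optimal rates of memory loss]{Optimal rates of memory loss for nonstationary intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compositions of nonuniformly expanding maps whose return time tails vary with time. We give conditions under which a tail bound in an arbitrary subadditive clock implies memory loss at the same rate. For every sequence of Liverani--Saussol--Vaienti maps with parameters $\gamma_k$ in a compact subset of $(0,\infty)$, we show that the optimal rate for densities of bounded variation is the root $\rho_n$ of $\sum_{k\le n}\rho^{\gamma_k}=1$. The upper bound also holds for H\"older densities and answers a question of Korepanov and Lepp\"anen. For a single map, we find the optimal rate for H\"older densities at every parameter.
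\end{abstract}

\maketitle

\section{Introduction}

A nonstationary dynamical system is a sequence of maps $T_k:X\to X$, applied one after another. Usually no measure is invariant under all of them, so one compares evolving distributions with each other. Write $T_{k,n}=T_n\circ\cdots\circ T_k$ and let $|\cdot|$ be the total variation norm. In the terminology of Ott, Stenlund and Young~\cite{OSY09}, the system loses memory if $|(T_{1,n})_*(\mu-\mu')|\to0$ for sufficiently regular probability measures $\mu,\mu'$.

Intermittent maps lose memory polynomially fast. The sharp rate for a single map with a finite absolutely continuous invariant measure is due to Gou\"ezel~\cite{G04}. Sequential compositions were studied in~\cite{AHNTV15}, and Korepanov and Lepp\"anen~\cite{KL21} proved that they do at least as well as their worst map. The closest work to ours is~\cite{KL24}, where the same authors obtain the rate of a subsequence of good maps, provided that its frequency is positive and nearly convergent. For random compositions, see~\cite{BBR19,DHL25} for quenched estimates and~\cite{BQT21} for annealed ones. Rates in the null recurrent regime are recent and concern stationary systems: Chevyrev and Korepanov~\cite{CK25} treat Markov chains, and Korepanov and Wei~\cite{KW26} treat intermittent maps at certain parameters.

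We prove two abstract results in the framework of~\cite{KL24}. Theorem~\ref{thm:mix} contains the main theorem of that paper. When the tails are uniformly summable, it removes the smallness assumption made there and allows time to be measured by any subadditive clock. Theorem~\ref{thm:haz} replaces both mixing and summability by monotonicity of hazard rates, so it also covers null recurrent systems.

Our main application is to the maps of Liverani, Saussol and Vaienti~\cite{LSV99},
\begin{equation}\label{eq:lsv}
T_k(x)=\begin{cases}x\bigl(1+(2x)^{\gamma_k}\bigr),&0<x\le1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
\end{equation}
Given absolutely continuous probability measures $\mu,\mu'$ on $(0,1]$, we denote by $f$ the difference of their densities, by $\|f\|_\eta$ its $\eta$-H\"older norm, and by $\Var f$ its variation.

\begin{thm}\label{thm:lsv}
Let $0<\gamma\le\gamma_*<\infty$ and $\eta\in(0,1]$. Let $(\gamma_k)$ be any sequence in $(0,\gamma_*]$, and define $\rho_n\in(0,1]$ by
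\begin{equation}\label{eq:rho}
\sum_{k=1}^n\rho_n^{\,\gamma_k\vee\gamma}=1 .
\end{equation}
\begin{itemize}
\item[(a)] There is $C=C(\gamma,\gamma_*,\eta)$ such that for all $\mu,\mu'$ and $n\ge1$,
\[
|(T_{1,n})_*(\mu-\mu')|\le C\min\{\|f\|_\eta,\Var f\}\,\rho_n .
\]
\item[(b)] If $\mu$ has a H\"older density and $\mu'$ has a nonincreasing density which is $O(x^{-\kappa})$ with $0<\kappa<1$, then $|(T_{1,n})_*(\mu-\mu')|=O(\rho_n^{1-\kappa})$.
\end{itemize}
Suppose in addition that $\gamma_k\ge\gamma$ for all $k$. Then (a) is optimal:
\begin{itemize}
\item[(c)] For each $n$ there are $\mu,\mu'$ with $\Var f\le3$ and $|(T_{1,n})_*(\mu-\mu')|\ge\rho_n/6$.
\item[(d)] If $\sum_n\rho_n<\infty$, as is the case when $\gamma_*<1$, then there are $c>0$ and $\mu,\mu'$ with $C^\infty$ densities such that $|(T_{1,n})_*(\mu-\mu')|\ge c\rho_n$ for all $n$.
\end{itemize}
\end{thm}

\begin{rmk}
Let $G_n=\#\{1\le k\le n:\gamma_k\le\gamma\}$. By~\eqref{eq:rho},
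\begin{equation}\label{eq:G}
\rho_n\le\min\{G_n^{-1/\gamma},\,n^{-1/\gamma_*}\}.
\end{equation}
In~\cite[Theorem~1.1]{KL24}, the rates $n^{-1/\gamma}$ and $n^{1-1/\gamma}$ are proved assuming that $\gamma_*<1$ and that the lower and upper limits of $G_n/n$ are positive and sufficiently close. The authors ask whether the restriction on the upper limit is needed. It is not: by (a), and by (b) with $\kappa=\gamma$, both rates hold as soon as $\liminf G_n/n>0$, for any finite $\gamma_*$. The bound $O(G_n^{-1/\gamma})$ holds with no assumption on frequency at all.
\end{rmk}

\begin{rmk}
Part (a) fails for unbounded sequences, see Proposition~\ref{prop:unb}.
\end{rmk}

When $\sum_n\rho_n=\infty$, H\"older densities can be forgotten faster than $\rho_n$. For constant sequences our method gives their exact rate.

\begin{thm}\label{thm:stat}
Let $T$ be the map~\eqref{eq:lsv} with any parameter $\gamma>0$, and let $\eta\in(0,1]$. Then for all $n\ge1$,
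\[
|T^n_*(\mu-\mu')|\le C\|f\|_\eta\,n^{-1/\gamma}\,\frac{\sum_{j=1}^nj^{-(1+\eta)/\gamma}}{\sum_{j=1}^nj^{-1/\gamma}},
\]
where $C=C(\gamma,\eta)$ is locally bounded in $\gamma$. For each $\gamma$ and $\eta$, some pair $\mu\ne\mu'$ with $\eta$-H\"older densities satisfies the reverse inequality for all $n$, with another positive constant.
\end{thm}

\begin{rmk}
The rate with $\eta=1$ was found by Korepanov and Wei~\cite{KW26}. They prove it for $C^2$ densities under a condition on the invariant density, which they verify by rigorous numerics for $1/\gamma$ in finitely many intervals of length $2\cdot10^{-51}$. Theorem~\ref{thm:stat} does not use that condition.
\end{rmk}

\begin{rmk}
We do not determine the optimal rate when $\inf_k\gamma_k=0$, nor the optimal rate for H\"older densities along nonconstant sequences with $\sum_n\rho_n=\infty$.
\end{rmk}

\subsection*{Structure of the paper}
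The abstract theorems are stated in Section~\ref{sec:results}. In Section~\ref{sec:app} we deduce Theorem~\ref{thm:lsv} and treat random compositions. Sections~\ref{sec:mix} and~\ref{sec:haz} prove the abstract theorems, and Section~\ref{sec:stat} proves Theorem~\ref{thm:stat}. Appendix~\ref{sec:unb} gives the counterexample with unbounded parameters.

\section{Abstract setup and results}\label{sec:results}

\subsection{Nonstationary nonuniformly expanding dynamical systems}

We keep the notation and labels of~\cite{KL24}, except that time starts at $0$. Thus $(X,d)$ is a bounded metric space, $T_k:X\to X$ are measurable maps, and $m_k$ are probability measures on sets $Y_k\subset X$. The map $T_{k,n-1}$ takes the state at time $k$ to the state at time $n$, and is the identity if $n=k$. For a measure $\nu$ on $Y_k$, let $|\nu|_{\LL,k}$ be the Lipschitz constant of $\log(d\nu/dm_k)$, with $|0|_{\LL,k}=0$. The return times
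\[
\tau_k(x)=\inf\{n\ge1:T_{k,k+n-1}(x)\in Y_{k+n}\}
\]
are assumed finite, and their tails are $h^k(n)=m_k(\tau_k\ge n)$.

Throughout, there are constants $\lambda>1$, $K>0$ and, for each $k$, an at most countable partition of $X$ such that $Y_k$ is a union of its elements and each element $a$ satisfies:
\begin{itemize}
\item[(NU:1)] If $a\subset Y_k$, then $m_k(a)>0$.
\item[(NU:2)] $\tau_k$ takes a single value $\ell$ on $a$.
\item[(NU:3)] If $a\subset Y_k$, then $F_a=T_{k,k+\ell-1}:a\to Y_{k+\ell}$ is a nonsingular bijection which expands distances by at least $\lambda$, and $|(F_a)_*(m_k|_a)|_{\LL,k+\ell}\le K$.
\end{itemize}
We do not need (NU:4) of~\cite{KL24}. The following are assumed only where stated:
\begin{itemize}
\item[(NU:5)] There are $\delta_0>0$ and $n_0\ge0$ with $((T_{k,n-1})_*m_k)(Y_n)\ge\delta_0$ whenever $n-k\ge n_0$.
\item[(U)] The function $\bar h=\sup_kh^k$ is summable.
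\end{itemize}
Condition (U) holds if $\sup_k\int\tau_k^p\,dm_k<\infty$ for some $p>1$, which is the moment condition offered in~\cite[Proposition~2.1]{KL24} for checking (NU:5).

For $j\le n$, define survival probabilities and hazard rates by
\[
H(j,n)=m_j(\tau_j>n-j),\qquad q(j,n)=1-H(j,n+1)/H(j,n).
\]
Our alternative to (NU:5) and (U) says that older excursions from the sets $Y_k$ are less likely to end:
\begin{itemize}
\item[(M)] There are $B\ge1$ and $\eta\in(0,1]$ such that for all $i\le j\le n$,
\begin{gather*}
H(j,n+1)\ge H(j,n)/B,\qquad H(i,n)\le H(j,n),\qquad q(i,n)\le q(j,n),\\
\diam\{y\in Y_j:\tau_j(y)>n-j\}\le BH(j,n)^\eta .
\end{gather*}
\end{itemize}

\subsection{Memory loss}

Fix $K_2=2K/(1-\lambda^{-1})$ and set
\[
K_1=K+K_2/\lambda<K_2,\qquad C_0=e^{K_2\diam X},\qquad\theta_0=(1-K_1/K_2)/C_0 .
\]
Any larger $K_2$ would do equally well. As in~\cite{KL24}, a measure $\mu$ on $X$ is \emph{regular at time $k$} if $|(T_{k,n-1})_*(\mu|_{\{\tau_k=n-k\}})|_{\LL,n}\le K_1$ for all $n>k$. It has \emph{tail bound} $r$ if $\mu(\tau_k\ge n)\le r(n)$ for all $n\ge1$. The following facts are standard~\cite{KKM19}.

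\begin{prop}\label{prop:basic}
For finite measures on $Y_k$:
\begin{itemize}
\item[(a)] $|\sum_i\nu_i|_{\LL,k}\le\sup_i|\nu_i|_{\LL,k}$.
\item[(b)] If $|\nu|_{\LL,k}\le K_2$, then $\nu$ is regular at time $k$ and its density varies by a factor at most $C_0$.
\item[(c)] If $|\nu|_{\LL,k}\le K_1$ and $0\le\alpha\le\theta_0\nu(Y_k)$, then $\nu-\alpha m_k\ge0$ and $|\nu-\alpha m_k|_{\LL,k}\le K_2$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is immediate. Part (b) follows from (a) and the bound $K+|\nu|_{\LL,k}/\lambda$ on the seminorm of $(F_a)_*(\nu|_a)$. In (c), the density is at least $\nu(Y_k)/C_0$. For $e^u\ge\nu(Y_k)/C_0$, the derivative of $u\mapsto\log(e^u-\alpha)$ is at most $(1-\theta_0C_0)^{-1}=K_2/K_1$.
\end{proof}

\begin{defn}
A \emph{clock} is a function $W(j,n)$, $j\le n$, which is nondecreasing under inclusion of the intervals $[j,n]$ and satisfies
\[
1\le W(j,n)\le1+n-j,\qquad W(i,n)\le W(i,j)+W(j,n)\qquad(i\le j\le n).
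\]
\end{defn}

An example is one plus the number of good maps among $T_j,\dots,T_{n-1}$, however they are placed. Given a clock and constants $A\ge1$, $\beta>0$, we consider the bound
\begin{equation}\label{eq:clock}
h^j(n-j)\le A\,W(j,n)^{-\beta}\qquad\text{for all }j\le n .
\end{equation}

\begin{thm}\label{thm:mix}
Assume (NU:5). Let $\mu$ be a probability measure, regular at time $k$ with tail bound $r$. Let $0<\beta'\le\beta$ and $A,A'\ge1$. In each case below, $\mu=\sum_{n>k}\alpha_n\mu_n$, where $\mu_n$ are probability measures with $(T_{k,n-1})_*\mu_n=m_n$ whenever $\alpha_n>0$, and the weights $\alpha_n\ge0$ depend on $\mu$ only through $r$.
\begin{itemize}
\item[(a)] Suppose that $\beta>1$, that $0\le\Theta_j\le\Theta<\infty$, and that for $j\ge k$ and $n\ge1$,
\[
h^j(n)\le A(1\vee(n-\Theta_jj))^{-\beta},\qquad r(n)\le A'(1\vee(n-\Theta_kk))^{-\beta'} .
\]
If (U) holds, or if $\Theta$ is sufficiently small, then with $D=1+k\sup_{j\ge k}\Theta_j$,
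\[
\sum_{j>k+n}\alpha_j\le C(A'+D^{\beta'})\,n^{-\beta'}\qquad(n\ge1).
\]
\item[(b)] Suppose that (U) and~\eqref{eq:clock} hold, and that for $n>k$,
\[
r(n-k)+W(k,n)^{-\beta}\sum_{\ell=1}^{n-k}r(\ell)\le A'\,W(k,n)^{-\beta'} .
\]
Then $\sum_{j>n}\alpha_j\le CA'\,W(k,n)^{-\beta'}$ for $n\ge k$.
\end{itemize}
The constant $C$ depends only on $A,\beta,\beta',C_0,\theta_0,\delta_0,n_0$ and, where they occur, on $\Theta$ and $\bar h$.
\end{thm}

For two such measures it follows that $|(T_{k,n-1})_*(\mu-\mu')|\le2\sum_{j>n}\alpha_j$. The case of small $\Theta$ in (a) is the main theorem of~\cite{KL24}.

\begin{rmk}
Without (U), a restriction on $\Theta$ is necessary. Let $X=\{0,1\}^{\mathbb N}\times\{0,1\}$ with the usual metric. Let $Y_k$ be level $0$, let $m_k$ be the fair Bernoulli measure on it, and let $\sigma$ be the shift. Put $t_1=1$ and $t_{i+1}=t_i+\lceil\Theta t_i\rceil$. For $k\notin\{t_i\}$ set $T_k(\omega,0)=(\sigma\omega,0)$ and $T_k(\omega,1)=(\omega,1)$. For $k\in\{t_i\}$ set $T_k(\omega,0)=(\sigma\omega,\omega_1)$ and $T_k(\omega,1)=(\omega,0)$.

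Then $\tau_j<\Theta j+2$ on $Y_j$, so the bound on $h^j$ in (a) holds for every $\beta$, with $A=2^\beta$. At each $t_i$ the mass $p$ of level $1$ becomes $(1-p)/2$, so (NU:5) holds with $\delta_0=1/2$. The Bernoulli measures $\mu,\mu'$ on the two levels are regular at time $1$ and have bounded return times. Yet their distance is only halved at each $t_i$, so $|(T_{1,n})_*(\mu-\mu')|\ge n^{-\log2/\log(1+\Theta)}$. The conclusion of (a) fails if $(1+\Theta)^{\beta'}>2$.
\end{rmk}

For the second theorem, define an \emph{excursion born at time $j$} to be a pair $\xi=(j,\nu)$, where $\nu$ is a probability measure on $Y_j$ with $|\nu|_{\LL,j}\le K_2$. Its distribution at time $n\ge j$ is
\[
[\xi]_n=(T_{j,n-1})_*\,\nu(\,\cdot\mid\tau_j>n-j).
\]
Let $\cM_{k,n}$ be the convex hull of these measures over $k\le j\le n$. For a signed measure $\sigma$, put $\|\sigma\|_{(n)}=|\sigma|+\|d(\sigma|_{Y_n})/dm_n\|_\infty$.

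\begin{thm}\label{thm:haz}
Assume (M) and~\eqref{eq:clock}, with any $\beta>0$. Let $k\le t\le n$. Then $(T_{t,n-1})_*$ maps $\cM_{k,t}$ into $\cM_{k,n}$, and for $\mu,\mu'\in\cM_{k,t}$,
\[
\|(T_{t,n-1})_*(\mu-\mu')\|_{(n)}\le C\,\frac{W(k,n)^{-\beta}}{H(k,t)},
\]
where $C$ depends only on $A,\beta,B,\eta,K_2,C_0,\theta_0$. In particular, taking $t=k$, probability measures on $Y_k$ with $|\cdot|_{\LL,k}\le K_2$ lose memory at the rate $W(k,n)^{-\beta}$.
\end{thm}

\section{Applications}\label{sec:app}

\subsection{Liverani--Saussol--Vaienti maps}

Let $(\gamma_k)$ be as in Theorem~\ref{thm:lsv}, and add a map $T_0$ with $\gamma_0=\gamma_1$. Take $X=(0,1]$ with $d(x,y)=|x-y|^\eta$. Let $Y_k=Y=(1/2,1]$, with normalized Lebesgue measure $m_k=m$. Denote the left and right inverse branches of $T_k$ by $g_k$ and $\phi(x)=(1+x)/2$, and put
\[
g_{j,n}=g_{j+1}\circ\cdots\circ g_n,\qquad x_n=g_{0,n}(1).
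\]
Each $g_{j,n}$ is increasing and concave, with $g_{j,n}(0)=0$ and $g_{j,n}'\le1$. The transfer operator $\cL_kv=(v\circ g_k)g_k'+\frac12v\circ\phi$ preserves the class of nonnegative nonincreasing functions. We write $f_n=\cL_n\cdots\cL_1f$.

Let $p_i=(\gamma_i\vee\gamma)/\gamma\ge1$. For a finite set $I$ of indices define
\[
\|I\|=\inf\Bigl\{w>0:\sum_{i\in I}w^{-p_i}\le1\Bigr\},\qquad W(j,n)=1+\|[j,n)\| .
\]
Singletons have $\|I\|=1$, and $\|\cdot\|$ is monotone. It is subadditive because $(w+w')^{-p_i}\le\frac{w}{w+w'}w^{-p_i}$. Hence $W$ is a clock. With $\beta=1/\gamma$,
\begin{equation}\label{eq:Wrho}
W(0,n+1)^{-\beta}\le\|[1,n]\|^{-\beta}=\rho_n .
\end{equation}

\begin{prop}\label{prop:lsv}
Conditions (NU:1--3), (M) and~\eqref{eq:clock} hold with $\beta=1/\gamma$ and with constants depending only on $\gamma,\gamma_*,\eta$. Moreover, $H(j,n)=g_{j,n}(1)$.
\end{prop}

\begin{proof}
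Return times are finite since $\gamma_k\le\gamma_*$. Partition $X$ into the level sets of $\tau_j$. The inverse branches of the first return map are $\phi\circ g_{j,n}|_Y$, $n\ge j$, so we can take $\lambda=2^\eta$. If $u=g_n(x)$ and $t=(2u)^{\gamma_n}$, then
\[
x^{1+\gamma_*}g_{j,n}'(x)=u^{1+\gamma_*}g_{j,n-1}'(u)\,\frac{(1+t)^{1+\gamma_*}}{1+(1+\gamma_n)t}.
\]
The fraction increases with $t$. By induction, as in~\cite{LSV99}, $x^{1+\gamma_*}g_{j,n}'(x)$ is nondecreasing. Since $g_{j,n}'$ is nonincreasing, (NU:3) holds with $K=2(1+\gamma_*)$.

Next, $\{y\in Y:\tau_j>n-j\}=\phi((0,g_{j,n}(1)])$. This gives the formula for $H$ and the bound on the diameter. By concavity, $1-q(j,n)=g_{j,n}(1/2)/g_{j,n}(1)\ge1/2$. Both monotonicity conditions in (M) follow from $g_{i,n}=g_{i,j}\circ g_{j,n}$, because $g_{i,j}(u)/u$ is nonincreasing and at most $1$. So (M) holds with $B=2$.

Finally, let $z_i=g_{i,n}(1)$ and $z=z_j$, so that $z_i=z_{i-1}(1+(2z_{i-1})^{\gamma_i})$ for $j<i\le n$. With $c=1-2^{-\gamma}$, concavity gives $1-(1+t)^{-\gamma}\ge ct$ on $[0,1]$. Hence
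\[
z_{i-1}^{-\gamma}-z_i^{-\gamma}\ge c\,z_{i-1}^{\gamma(p_i-1)}\ge c\,z^{\gamma(p_i-1)} .
\]
Summing, $\sum_{j<i\le n}(cz^\gamma)^{p_i}\le c\sum_{j<i\le n}z^{\gamma p_i}\le1$. Therefore $W(j,n+1)\le2+(cz^\gamma)^{-1}\le3(cz^\gamma)^{-1}$. As $z=h^j(n+1-j)$, this is~\eqref{eq:clock} with $A=(3/c)^{1/\gamma}$.
\end{proof}

\begin{prop}\label{prop:bv}
If $\int f\,dx=0$, then $\|f_n\|_{L^1}+\|f_n\|_{L^\infty(Y)}\le C\rho_n\Var f$ for $n\ge1$, with $C=C(\gamma,\gamma_*)$.
\end{prop}

\begin{proof}
Take $\eta=1$. Almost everywhere, $f=-\int(1_{(0,u]}-u)\,df(u)$. We pull back by the right branch of $T_0$. By~\eqref{eq:Wrho}, it suffices to show that for $y\in Y$, $E=(1/2,y]$ and $n\ge1$,
\begin{equation}\label{eq:E}
\|(T_{0,n-1})_*(m|_E-m(E)m)\|_{(n)}\le CW(0,n)^{-\beta}.
\end{equation}

Let $0=s_0<s_1<\cdots$ be the times at which the orbit of $y$ is in $Y$. Let $J_l\subset Y$ be the interval of points whose first $l$ returns occur at $s_1,\dots,s_l$. It is mapped increasingly onto $Y$ at time $s_l$, and the image of $m|_{J_l}$ has $|\cdot|_{\LL,s_l}\le K_2$. Either inverse branch of $T_i$ takes an interval of length $u$ to one of length at most $g_i(u)$. Also, return times are nonincreasing on $Y$. Consequently,
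\begin{equation}\label{eq:J}
m(J_l)\le\min\{2^{-l},H(0,s_l)\},\qquad m(E\cap J_l)\le C_0\,m(J_l)\,H(s_l,s_{l+1}-1).
\end{equation}
Let $\psi_l$ equal $m(E\mid J_l)$ on $J_l$ and $1_E$ elsewhere. Let $p$ be the first index for which $s_{p+1}\ge n$ or $W(0,s_p)>W(0,n)/2$. Then $s_p<n$ and
\[
1_E-m(E)=\sum_{l<p}(\psi_{l+1}-\psi_l)+(1_E-\psi_p).
\]

Let $l<p$. The function $\psi_{l+1}-\psi_l$ has mean zero and vanishes off $J_l$. It is constant on each of the three subsets of $J_l$ where the next return occurs before, at, or after $s_{l+1}$. On each nonempty one, normalized $m$ has its image at time $s_{l+1}$ in $\cM_{s_l,s_{l+1}}$. So the image of $(\psi_{l+1}-\psi_l)m$ at that time is $c(\sigma-\sigma')$, with $\sigma,\sigma'\in\cM_{s_l,s_{l+1}}$ and
\[
0\le c\le m(E\cap J_l)\le2C_02^{-l}H(s_l,s_{l+1}).
\]
Since $W(s_l,n)\ge W(0,n)/2$, Theorem~\ref{thm:haz} bounds its contribution to~\eqref{eq:E} by $C2^{-l}W(0,n)^{-\beta}$.

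The last term is the difference of $1_{E\cap J_p}$ and $m(E\mid J_p)1_{J_p}$. Both have mass $m(E\cap J_p)$, and this is at most $CW(0,n)^{-\beta}$. Indeed, if $W(0,s_p)>W(0,n)/2$, use~\eqref{eq:clock} and the first bound in~\eqref{eq:J}. Otherwise $s_{p+1}\ge n$ and $W(s_p,n)\ge W(0,n)/2$, and the second bound applies. From time $s_p+1$ on, the images of both measures have nonincreasing densities on $(0,1]$. On $Y$, such a density is at most twice its integral. This proves~\eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
(a) The bound by $\Var f$ is Proposition~\ref{prop:bv}. For the H\"older bound, by linearity assume $\|f\|_\eta\le1/2$. The probability measure $(1+f\circ T_0)m$ has $|\cdot|_{\LL,0}\le2\le K_2$. Apply Theorem~\ref{thm:haz} to it and $m$, with $k=t=0$, and use~\eqref{eq:Wrho}.

(b) By (a), we may take $\mu$ to be Lebesgue measure. Let $v\le ax^{-\kappa}$ be the density of $\mu'$, and let $v_1=\min\{v,a\rho_n^{-\kappa}\}$. Then $\Var v_1\le a\rho_n^{-\kappa}$ and $\|v-v_1\|_{L^1}\le a\rho_n^{1-\kappa}/(1-\kappa)$. Apply Proposition~\ref{prop:bv} to $v_1-\int v_1\,dx$.

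(c) Let $y=\rho_n/2$. For $u\le y$ we have $g_k(u)\ge u\exp(-\rho_n^{\gamma_k})$. By~\eqref{eq:rho},
\begin{equation}\label{eq:low}
x_n\ge g_{0,n}(y)\ge y/e\ge\rho_n/6 .
\end{equation}
Take the densities $1+f$ and $1$, where $f=1_{(0,x_n/2]}-1_{(x_n/2,x_n]}$. As $T_{1,n}$ is injective on $(0,x_n]$, we get $\|f_n\|_{L^1}=x_n$.

(d) Let $F:[0,\infty)\to[-1,1]$ be smooth, with zero integral, support in $[0,1]$, and $F=1$ near $0$. Take the densities $1+f$ and $1$, where $f(x)=F(x/\eps)$. Then $\Var f$ does not depend on $\eps$, and $f_j=0$ on $Y$ while $2^j\eps\le1/2$. By Proposition~\ref{prop:bv}, we can fix $\eps$ so that $\sum_{j\ge0}\|f_j\|_{L^\infty(Y)}\le1/e$. Iterating the formula for $\cL_k$,
\begin{equation}\label{eq:flux}
\int_0^yf_n\,dx=\int_0^{g_{0,n}(y)}f\,dx+\frac12\sum_{j=1}^n\int_0^{g_{j,n}(y)}f_{j-1}\circ\phi\,dx .
\end{equation}
For $y=\rho_n/2$ and large $n$, the right side is at least $y/e-y/(2e)$ by~\eqref{eq:low}. The remaining $n$ are covered because $\|f_n\|_{L^1}$ is nonincreasing.
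\end{proof}

\begin{prop}\label{prop:unb}
For each $\gamma>0$ there are an unbounded sequence $\gamma_k\ge\gamma$ and $\mu,\mu'$ with $\Var f<\infty$ such that $\sup_n\rho_n^{-1}|(T_{1,n})_*(\mu-\mu')|=\infty$.
\end{prop}

The proof is in Appendix~\ref{sec:unb}.

\subsection{Random compositions}

For random parameters, only $\rho_n$ remains to be estimated. Asymptotics of $x_n$ for independent parameters were obtained earlier in~\cite{BB16}.

\begin{cor}
Let $0<\gamma<\gamma_*<\infty$. Almost surely:
\begin{itemize}
\item[(i)] If $(\gamma_k)$ is stationary and ergodic with values in $(0,\gamma_*]$, and $\bP(\gamma_1\le\gamma)>0$, then $\rho_n=O(n^{-1/\gamma})$.
\item[(ii)] If $\gamma_k$ are independent and uniform on $[\gamma,\gamma_*]$, then $\rho_n\asymp(n^{-1}\log n)^{1/\gamma}$. For $\gamma<1$, this rate of memory loss is attained by smooth densities.
\end{itemize}
\end{cor}

\begin{proof}
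Part (i) follows from~\eqref{eq:G} and the ergodic theorem. For (ii), let $u_n=(n^{-1}\log n)^{1/\gamma}$. The variables $u_n^{\gamma_k-\gamma}$, $k\le n$, are independent, lie in $[0,1]$, and have mean $\asymp1/\log n$. By Hoeffding's inequality and the Borel--Cantelli lemma, $\sum_{k\le n}u_n^{\gamma_k}\asymp1$ almost surely. Since all exponents are at least $\gamma$, this gives $\rho_n\asymp u_n$. The last claim is Theorem~\ref{thm:lsv}(d).
\end{proof}

\section{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

As in~\cite{KKM19,KL21,KL24}, we repeatedly remove a multiple of $m_n$ from the evolving measure. We do so at every time step, which yields a single inequality for the remaining mass.

Let $\delta=\delta_0/C_0$ and $\theta=\theta_0\delta$. Set $a_k=1$. For $n>k$, define recursively $a_n=a_{n-1}-\alpha_n$, where
\begin{align*}
\alpha_n&=\theta_0\max_{k\le b<n-n_0}\bigl[\delta(a_b-e_{b,n})-(a_b-a_{n-1})\bigr]_+,\\
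e_{b,n}&=r(n-n_0-k)+C_0\sum_{k<j\le b}a_jh^j(n-n_0-j),
\end{align*}
and an empty maximum is $0$. Then $a_b-a_n\ge\theta(a_b-e_{b,n})$. The lemma below shows that $a_n\ge0$. Since $\theta C_0\le1$, for $k\le b<n-n_0$ we obtain
\begin{equation}\label{eq:master}
a_n\le(1-\theta)a_b+r(n-n_0-k)+\sum_{k<j\le b}a_jh^j(n-n_0-j).
\end{equation}

\begin{lem}
We have $a_n\ge0$ for all $n$. If $a_n\to0$, then $\mu$ has the decomposition in Theorem~\ref{thm:mix}, with $\sum_{j>n}\alpha_j=a_n$.
\end{lem}

\begin{proof}
Let $\sigma_k=\mu$, $\tilde\sigma_n=(T_{n-1})_*\sigma_{n-1}$ and $\sigma_n=\tilde\sigma_n-\alpha_nm_n$, so that $\sigma_n(X)=a_n$. We show by induction on $n>k$ that $\sigma_n\ge0$ and $\bigl|\sigma_n|_{Y_n}\bigr|_{\LL,n}\le K_2$.

For $k\le b<n$, splitting according to the last return gives
\[
\sigma_b=(T_{k,b-1})_*(\mu|_{\{\tau_k>b-k\}})+\sum_{k<j\le b}(T_{j,b-1})_*(\sigma_j|_{Y_j\cap\{\tau_j>b-j\}}).
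\]
By Proposition~\ref{prop:basic}, $\sigma_b$ is regular at time $b$. In particular $\bigl|\tilde\sigma_n|_{Y_n}\bigr|_{\LL,n}\le K_1$. If $b<n-n_0$, the same formula gives $\sigma_b(\tau_b\ge n-n_0-b)\le e_{b,n}$. The rest of $\sigma_b$ returns before time $n-n_0$, so (NU:5) yields $((T_{b,n-1})_*\sigma_b)(Y_n)\ge\delta(a_b-e_{b,n})$. The mass removed strictly between times $b$ and $n$ is $a_b-a_{n-1}$. Hence $\alpha_n\le\theta_0\tilde\sigma_n(Y_n)$, and Proposition~\ref{prop:basic}(c) completes the induction.

Let $\psi_n=\bigl(d(\alpha_nm_n)/d\tilde\sigma_n\bigr)\circ T_{k,n-1}\in[0,1]$. The measure $\psi_n\prod_{k<j<n}(1-\psi_j)\,\mu$ is mapped to $\alpha_nm_n$ by $T_{k,n-1}$. If $a_n\to0$, these measures sum to $\mu$.
\end{proof}

It remains to estimate $a_n$. Under (U), write $\eps_L=\sum_{\ell\ge L}\bar h(\ell)$, so that $\eps_L\to0$.

\begin{proof}[Proof of (a)]
We use~\eqref{eq:master} with $k+n$ and $k+b$ in place of $n$ and $b$. Under (U), let $c=1/(2+2\Theta)$ and $b=n-n_0-L$, with $L\ge1$ chosen below. Without (U), fix $c<1$ with $(1-\theta)c^{-\beta'}<1-\theta/2$, require $\Theta<1/c-1$, and put $b=\lfloor cn\rfloor$ and $\eps_L=0$. In both cases $\zeta=(1-(1+\Theta)c)/2>0$. For $n\ge(n_0+D)/\zeta$ and $i\le cn$,
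\[
h^{k+i}(n-n_0-i)\le A(\zeta n)^{-\beta},\qquad r(n-n_0)\le A'(\zeta n)^{-\beta'} .
\]
Choose $L$ with $A\zeta^{-\beta}\sum_{i>L}i^{-\beta}+c^{-\beta'}\eps_L\le\theta/4$. Then choose $n_1$ so that $1\le b<n-n_0$ and $(1-\theta)(n/b)^{\beta'}\le1-\theta/2$ for $n\ge n_1$.

We prove $a_{k+n}\le Mn^{-\beta'}$ by induction. This is trivial for $n\le n_2=\max\{n_1,(n_0+D)/\zeta\}$ if $M\ge n_2^{\beta'}$. For $n>n_2$, split the sum in~\eqref{eq:master} at $j=k+cn$, and note that
\[
n^{\beta'-\beta}\sum_{1\le i\le cn}a_{k+i}\le L+M\sum_{i>L}i^{-\beta}.
\]
The terms with $cn<i\le b$ contribute at most $M(cn)^{-\beta'}\eps_L$. Altogether,
\[
n^{\beta'}a_{k+n}\le(1-\theta/4)M+\zeta^{-\beta}(A'+AL).
\]
The induction closes with $M=C(A'+D^{\beta'})$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $L\ge1$ with $2^{\beta'}\eps_L\le\theta/4$, and take $b=n-n_0-L$. Let $\Sigma_n=\sum_{j=k}^na_j$ and $w_n=W(k,n)$. Summing~\eqref{eq:master} gives
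\[
\Sigma_n\le n_0+L+(1-\theta+\eps_L)\Sigma_n+\sum_{\ell=1}^{n-k}r(\ell).
\]
Hence $w_n^{-\beta}\Sigma_n\le CA'w_n^{-\beta'}$.

Fix $w_*\ge4(n_0+L+1)$ so large that $w_n\ge w_*$ implies $(1-\theta)(w_n/w_b)^{\beta'}\le1-\theta/2$. This is possible because then $b\ge k$ and $w_b\ge w_n-(n_0+L+1)$. We prove $a_n\le Mw_n^{-\beta'}$ by induction. This is trivial when $w_n<w_*$, if $M\ge w_*^{\beta'}$. When $w_n\ge w_*$, subadditivity shows that each $j\in(k,b]$ satisfies $w_j\ge w_n/2$ or $W(j,n-n_0)\ge w_n/4$. So~\eqref{eq:master} gives
\begin{align*}
w_n^{\beta'}a_n&\le(1-\theta/2)M+2^{\beta'}A'+2^{\beta'}\eps_LM+4^\beta Aw_n^{\beta'-\beta}\Sigma_n\\
&\le(1-\theta/4)M+CA'.
\end{align*}
The induction closes with $M$ a large multiple of $A'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:haz}}\label{sec:haz}

Two renewal processes with decreasing hazard rate can be coupled so that the younger one renews whenever the older one does; see Brown~\cite{B80} and Lindvall~\cite{L86}. In our setting distortion spoils the comparison of hazard rates, and this coupling can fail. We show that failure is unlikely unless the younger excursion is recent, in which case little is lost by trying again.

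Let $\xi=(j,\nu)$ be an excursion and $n\ge j$. Put $p_n(\xi)=\nu(\tau_j=n+1-j\mid\tau_j>n-j)$. Then
\begin{equation}\label{eq:step}
(T_n)_*[\xi]_n=p_n(\xi)\,\nu^++(1-p_n(\xi))\,[\xi]_{n+1},
\end{equation}
where $\nu^+$ is a probability measure on $Y_{n+1}$ with $|\nu^+|_{\LL,n+1}\le K_1$. In particular $(T_n)_*\cM_{k,n}\subset\cM_{k,n+1}$. By (M), the density of $\nu$ varies on $\{\tau_j>n-j\}$ by a factor at most $\exp(K_2BH(j,n)^\eta)$, so $p_n(\xi)$ is within this factor of $q(j,n)$. If $\xi$ and $\xi'$ are born at times $i\le j$ respectively, (M) therefore gives
\begin{equation}\label{eq:haz}
p_n(\xi')\ge e^{-B_1H(j,n)^\eta}p_n(\xi),\qquad B_1=2K_2B .
\end{equation}

Start with two excursions born by time $t$. We define a Markov chain $(\xi_n,\xi_n')_{n\ge t}$ using independent variables $U_n$, uniform on $[0,1]$. A component $\xi$ \emph{returns} at time $n+1$ if $U_n<p_n(\xi)$, and is otherwise unchanged.
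\begin{itemize}
\item If just one component returns, it becomes $(n+1,\nu^+)$.
\item If both return, then independently with probability $\theta_0$ we declare a \emph{success}, and both become $(n+1,m_{n+1})$. Otherwise each becomes $(n+1,\tilde\nu)$, where $\tilde\nu=(\nu^+-\theta_0m_{n+1})/(1-\theta_0)$ is formed from its own $\nu^+$.
\end{itemize}
The new states are excursions by Proposition~\ref{prop:basic}(c). By~\eqref{eq:step}, $\bE[\xi_n]_n=(T_{t,n-1})_*[\xi_t]_t$, and likewise for $\xi'$. After a success the components coincide forever. Let $\cF_n$ be the history up to time $n$.

We divide time into stages. Put $t_0=t$. The \emph{leader} of stage $s\ge1$ is the component which, at time $t_{s-1}$, has the earlier birth time $b_s$; in a tie, it is the first component. The other one is the \emph{follower}. The stage ends at the leader's next return time $t_s$. Let $N$ be the first stage ending in a success, and define
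\[
Z_s=\frac1{H(b_s,t_{s-1})},\qquad Z_s'=\frac1{H(b_s,t_s-1)}\ge Z_s,\qquad z_s=\bE(Z_s;\,N\ge s).
\]

\begin{lem}\label{lem:couple}
There is $\vartheta<1$ such that $z_s\le CZ_1\vartheta^s$ for all $s$. Moreover, $\bP(t_N>n)\le CZ_1W(t,n)^{-\beta}$ for $n\ge t$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:basic}(b),
\begin{equation}\label{eq:surv}
\bP(t_s>n\mid\cF_{t_{s-1}})\le C_0Z_sH(b_s,n)\qquad(n\ge b_s).
\end{equation}
Given $z>0$, apply this at the first $n$ with $H(b_s,n)\le1/z$. We get the first bound below, and the second follows by integration:
\begin{equation}\label{eq:Z}
\begin{aligned}
\bP(Z_s'\ge z\mid\cF_{t_{s-1}})&\le C_0Z_s/z,\\
\bE\bigl((Z_s')^{1-\eta};\,Z_s'\ge z\mid\cF_{t_{s-1}}\bigr)&\le\eta^{-1}C_0Z_sz^{-\eta}.
\end{aligned}
\end{equation}

Now condition on $\cF_n$ and on $t_s=n+1$. Let $j\ge b_s$ be the birth time of the follower at time $n$, and let $h=H(j,n)\ge1/Z_s'$. The variable $U_n$ is uniform below the leader's hazard rate. By~\eqref{eq:haz}, the conditional probability that the follower does not return at $t_s$ is at most
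\begin{equation}\label{eq:miss}
1-e^{-B_1h^\eta}\le B_1h^\eta .
\end{equation}
If it returns, $Z_{s+1}=1$. If not, $Z_{s+1}=1/H(j,n+1)\le B/h$. So the conditional mean of $Z_{s+1}$ is at most $1+BB_1(Z_s')^{1-\eta}$, and the conditional probability of success is at least $\theta_1=\theta_0e^{-B_1}$.

By~\eqref{eq:Z} with $z=Z_s$, we have $\bE(Z_{s+1}\mid\cF_{t_{s-1}})\le C_1Z_s^{1-\eta}$ for some $C_1\ge1$. H\"older's inequality gives
\[
z_{s+1}\le C_1z_s^{1-\eta}\,\bP(N\ge s)^\eta\le C_1z_s^{1-\eta}(1-\theta_1)^{\eta(s-1)} .
\]
By induction $z_s\le C_1^{1/\eta}Z_1$. Substituting this back proves the first claim.

Suppose $t_N>n$. Then $W(t,n)\le\sum_{s\le N}W(t_{s-1},t_s)$, so $W(t_{s-1},t_s)\ge W(t,n)/(2s^2)$ for some $s\le N$. By~\eqref{eq:clock}, $W(t_{s-1},t_s)^\beta\le W(b_s,t_s)^\beta\le AZ_s'$. Hence, by~\eqref{eq:Z},
\[
\bP(t_N>n)\le C_0A\,W(t,n)^{-\beta}\sum_{s\ge1}(2s^2)^\beta z_s\le CZ_1W(t,n)^{-\beta}.\qedhere
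\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haz}]
By convexity, assume $\mu=[\xi_t]_t$ and $\mu'=[\xi_t']_t$, with birth times in $[k,t]$. Then $Z_1\le1/H(k,t)$. An excursion born before time $n$ puts no mass on $Y_n$, so always $\|[\xi]_n\|_{(n)}\le1+C_0$. Thus
\[
\|(T_{t,n-1})_*(\mu-\mu')\|_{(n)}\le2(1+C_0)\,\bP(t_N>n).
\]
If $W(t,n)\ge W(k,n)/2$, apply Lemma~\ref{lem:couple}. Otherwise $W(k,t)\ge W(k,n)/2$, so $H(k,t)\le2^\beta AW(k,n)^{-\beta}$, and the bound $\bP(t_N>n)\le1$ suffices.
\end{proof}

\section{Proof of Theorem~\ref{thm:stat}}\label{sec:stat}

Here $g_k=g$, $\cL_k=\cL$, $H(j,n)=x_{n-j}$ and $W(j,n)=1+n-j$. By Proposition~\ref{prop:lsv}, \eqref{eq:low} and~\eqref{eq:lsv},
\[
x_n\asymp(n+1)^{-1/\gamma},\qquad x_n-x_{n+1}\asymp x_n/(n+1),
\]
locally uniformly in $\gamma$. The claimed rate is comparable to $R_n=x_nS_n'/S_n$, where
\[
S_n=\sum_{i=0}^nx_i,\qquad S_n'=\sum_{i=0}^nx_i^{1+\eta}.
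\]
By Chebyshev's sum inequality,
\begin{equation}\label{eq:cheb}
x_n^\eta\le\frac1{n+1}\sum_{i=0}^nx_i^\eta\le\frac{S_n'}{S_n}.
\end{equation}

\subsection{Upper bound}

Assume $\|f\|_\eta\le1/2$. Run the chain of Section~\ref{sec:haz} from time $0$, starting with $(1+f\circ T)m$ and $m$. Then $Z_1=1$, $\sum_sz_s\le C$ and $\bP(t_N>n)\le Cx_n$. The gain over $x_n$ comes from the fact that two long excursions of similar age have similar distributions.

\medskip\noindent\textbf{Step 1: distance in terms of ages.}
Let $\ell\ge\ell'$ be the ages (times since birth) of the leader and the follower at time $n$. If $\xi$ has age $\ell$, then the density of $T_*[\xi]_n$ is $(1+O(x_\ell^\eta))(g^\ell)'/x_\ell$. The probability densities $(g^\ell)'/x_\ell$ and $(g^{\ell'})'/x_{\ell'}$ both dominate $(g^\ell)'/x_{\ell'}$, whose integral is $x_\ell/x_{\ell'}$. Also $x_{\ell'}^\eta\le x_\ell^\eta+1-x_\ell/x_{\ell'}$. Therefore
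\begin{equation}\label{eq:ages}
\|\cL^nf\|_{L^1}\le C\,\bE\bigl(x_\ell^\eta+1-x_\ell/x_{\ell'};\ t_N>n\bigr).
\end{equation}

\medskip\noindent\textbf{Step 2: a martingale.}
To a component $(j,\nu)$ of age $\ell$ attach the number
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{0\le i<\ell}\frac{\nu(\tau_j>i)}{\nu(\tau_j>\ell)}=\frac{S_\ell+O(S_\ell')}{x_\ell}-1 .
\end{equation}
The estimate holds because the $i$-th term is $(1+O(x_i^\eta))x_i/x_\ell$. If the component has hazard rate $p$, then in one step $\Lambda$ becomes $0$ with probability $p$, and $(\Lambda+1)/(1-p)$ otherwise. Its conditional mean thus increases by exactly $1$. So the difference of the two components' values is a martingale.

Write $\Lambda_n,\Lambda_n'$ for the values of the leader and the follower at time $n$. Let $\Lambda^{(s)}$ be the leader's value at the start of stage $s$, so $\Lambda^{(1)}=0$. The follower starts every stage with value $0$. Optional stopping between $t_{s-1}$ and $t_s\wedge n$ gives
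\begin{multline*}
\bE(\Lambda_n-\Lambda_n';\,N\ge s,\,t_{s-1}\le n<t_s)\\
=\bE(\Lambda^{(s)};\,N\ge s,\,t_{s-1}\le n)+\bE(\Lambda^{(s+1)};\,N\ge s,\,t_s\le n).
\end{multline*}
Condition on $t_s\le n$, on its value, and on the history up to $t_s-1$. Let $a\ge a'$ be the ages at time $t_s-1$, so $Z_s'=1/x_a$. We have $\Lambda^{(s+1)}=0$ if the follower returns at $t_s$, and $\Lambda^{(s+1)}\le CS_{a'}/x_{a'}$ otherwise. By~\eqref{eq:miss}, the conditional mean of $\Lambda^{(s+1)}$ is at most
\[
CS_ax_a^{\eta-1}=C\sum_{i=0}^nx_i\,(Z_s')^{1-\eta}1_{\{Z_s'\ge1/x_i\}} .
\]
Hence~\eqref{eq:Z} gives $\bE(\Lambda^{(s+1)};N\ge s,t_s\le n)\le Cz_sS_n'$. Summing over $s$, we find $\bE(\Lambda_n-\Lambda_n';t_N>n)\le CS_n'$.

On the other hand, by~\eqref{eq:Lambda},
\[
\Lambda_n-\Lambda_n'\ge\frac{S_\ell}{x_\ell}\Bigl(1-\frac{x_\ell}{x_{\ell'}}\Bigr)-\frac{CS_n'}{x_\ell},
\]
and $\bE(1/x_\ell;t_N>n)\le C_0\sum_sz_s\le C$ by~\eqref{eq:surv}. Thus
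\[
\bE\Bigl(\frac{S_\ell}{x_\ell}\Bigl(1-\frac{x_\ell}{x_{\ell'}}\Bigr);\ t_N>n\Bigr)\le CS_n' .
\]
If $\ell\ge n/2$, then $x_\ell\asymp x_n$ and $S_\ell\asymp S_n$. So this event contributes at most $C(x_n^{1+\eta}+R_n)\le CR_n$ to~\eqref{eq:ages}.

\medskip\noindent\textbf{Step 3: young leaders.}
Let $u=\lfloor n/4\rfloor$, and let $t_*$ be the first end of a stage after time $u$. If $\ell<n/2$, then $t_*\le n$. Condition on $t_*=t\le n$ and on $\cF_{t-1}$, and restart the chain at time $t$. By~\eqref{eq:miss} and Lemma~\ref{lem:couple}, the conditional probability of $t_N>n$ is at most
\[
Cx_{n-t}+\sup_{0<h\le1}B_1h^\eta\min\{1,Cx_{n-t}/h\}\le Cx_{n-t}^\eta .
\]
For $t\le n/2$ this is at most $Cx_n^\eta$. For $t>n/2$ we have $\bP(t_*=t\mid\cF_u)\le C/n$, since the leader concerned was born by time $u$ and its hazard rate at age $i$ is $O(1/(i+1))$. Finally, $\bP(t_N>u)\le Cx_n$. By~\eqref{eq:cheb},
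\[
\bP(t_N>n,\ \ell<n/2)\le Cx_n\Bigl(x_n^\eta+\frac1n\sum_{i=0}^nx_i^\eta\Bigr)\le CR_n .
\]
This proves the upper bound. All constants are locally bounded in $\gamma$.

\subsection{Lower bound}

For $\gamma<1$ this is Theorem~\ref{thm:lsv}(d). Let $\gamma\ge1$. We adapt the argument of~\cite[Section~5]{KW26}, using the following result of operator renewal theory: $S_j\cL^j1_Y$ converges uniformly on $Y$ to a positive multiple of the invariant density, which is bounded and bounded away from zero on $Y$. See~\cite{MT12} for $1\le\gamma<2$ and~\cite{G11} for $\gamma\ge2$. Since $1=2\cL1_Y$, it follows that $\cL^j1\asymp1/S_j$ on $Y$ for all $j\ge0$.

Let $\chi(x)=x^\eta$ and $w_k=\cL^k(\chi1_{(x_k,x_{k-1}]})$ for $k\ge1$. By the distortion bound in Proposition~\ref{prop:lsv}, $w_k\asymp\omega_k:=x_k^{1+\eta}/k$ on $(0,1]$, and $w_k$ has Lipschitz constant $O(\omega_k)$. So $f=\sum_kw_k-\chi$ is $\eta$-H\"older with mean zero, and
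\[
\cL^nf\ge\sum_{k=1}^n(\cL^n-\cL^{n-k})w_k-\cL^n(\chi1_{(0,x_n]}).
\]
Fix $k\le n$. Put $v_0=w_k$ and $v_j=\frac12(\cL^{j-1}w_k)\circ\phi$ for $j\ge1$, so that $v_j\asymp\omega_k/S_j$. Let $p=Mn$ with an integer $M\ge1$. Using~\eqref{eq:flux} and $\sum_{j\le n}1/S_j\le Cn/S_n$,
\begin{align*}
\int_0^{x_p}(\cL^n-\cL^{n-k})w_k\,dx
&=\sum_{j=n-k+1}^n\int_0^{x_{p+n-j}}v_j\,dx-\sum_{j=0}^{n-k}\int_{x_{p+n-j}}^{x_{p+n-k-j}}v_j\,dx\\
&\ge\Bigl(c-\frac CM\Bigr)\frac{k\omega_kx_p}{S_n},
\end{align*}
with $c,C>0$ independent of $M$. For large $M$, summing over $k$ gives
\[
\int_0^{x_p}\cL^nf\,dx\ge x_p\bigl(c'S_n'/S_n-x_p^\eta\bigr),
\]
with $c'>0$ independent of $M$. By~\eqref{eq:cheb}, $x_p^\eta\le CM^{-\eta/\gamma}S_n'/S_n$. Fixing $M$ large, we get $\|\cL^nf\|_{L^1}\ge c''R_n$ for all $n\ge1$. The densities $1$ and $1+\eps f$, with $\eps$ small, give the required pair. \qed

\appendix

\section{Proof of Proposition~\ref{prop:unb}}\label{sec:unb}

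Let $\nu$ and $\nu'$ be uniform on $(3/8,1/2]$ and $(1/8,1/4]$. Given $Q\ge1$, we first build a finite block of maps, $Q$ of them with parameter $\gamma$, after which $\nu$ and $\nu'$ are at distance at least $1$.

Put $\eps=4^{-Q-3}$. Let $T$ have a large parameter $\Gamma$ and left inverse branch $g$. Let $M$ be minimal with $g^M(1/2)\le3/8$; then $M=O((4/3)^\Gamma)$. On $(0,1/3]$ we have $T(x)/x\le1+(2/3)^\Gamma$. So for large $\Gamma$,
\begin{equation}\label{eq:slow}
T^i(x)\le4x/3\qquad\text{for }x\le1/4\text{ and }i\le M+1 .
\end{equation}
The intervals $g^i(Y)$, $1\le i\le M$, cover $(3/8,1/2]$. By concavity of $g^{i-1}$, the proportion of $x\in g^i(Y)$ with $T^{i+1}(x)>\eps$ is at most
\[
\frac{g(1)-g(\phi(\eps))}{g(1)-g(1/2)}=\frac{1-v}{1-u},\qquad\text{where }u(1+u^\Gamma)=1,\quad v(1+v^\Gamma)=1+\eps .
\]
Here $v^\Gamma\ge\eps$, so $\Gamma(1-v)\le\log(1/\eps)$. In contrast, $u^{\Gamma+1}=1-u$ forces $\Gamma(1-u)\to\infty$. The proportion therefore tends to $0$.

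Together with~\eqref{eq:slow}, this shows that for large $\Gamma$ the measure $T^{M+1}_*\nu$ gives mass at least $3/4$ to $(0,2\eps]$, while $T^{M+1}_*\nu'$ has density at most $8$. Now apply $Q$ maps with parameter $\gamma$. Each of them at most doubles $x$ and at most doubles the supremum of a density. So the interval $(0,2^{Q+1}\eps]$ receives mass at least $3/4$ from $\nu$ and at most $1/4$ from $\nu'$. This is the required block.

We concatenate such blocks. When $t$ maps have been chosen, append a block with $Q\ge4^{\gamma t}$. At its end $n$ we have $\rho_n\le4^{-t}$. The measures $\phi^t_*\nu$ and $\phi^t_*\nu'$ have densities of variation $O(2^t)$, and $T_{1,t}$ maps them to $\nu$ and $\nu'$. Hence the operators $\rho_n^{-1}\cL_n\cdots\cL_1$, from mean zero functions of bounded variation to $L^1$, have unbounded norms. By the uniform boundedness principle, they are unbounded on some fixed $f$, which we scale so that $|f|\le1$. Take the densities $1+f$ and $1$. \qed

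\end{document}
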